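\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{{\bf u}}
\newcommand{\vm}{{\bf m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bS}{\mathbb{S}}

\title{Freezing and Locking of Phases\\ for Compressible Two-Fluid Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study irregular volume fractions in viscous compressible two-fluid systems with algebraic pressure closure. When the phases share one velocity, we prove that every finite-energy solution converges strongly to a single member of the infinite-dimensional family of measurable equilibria, and that these equilibria are stable uniformly in time. No smallness, regularity or pointwise bound on the densities is assumed. When each phase has its own velocity, we prove that sequential stability fails. A perturbation of the volume fraction that is arbitrarily small in $C^s$, $s<1/2$, stops the phases from separating under a body force, and the limit obeys the one-velocity model instead. The exponent $1/2$ is sharp for this family of perturbations.
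\end{abstract}

\section{Introduction}

Averaged two-fluid models describe bubbly liquids, aerated waves and pipeline flows without following individual interfaces \cite{IH}. The geometry that is averaged out leaves one trace in the equations, the volume fraction, and no diffusion acts on it. Its irregularities may therefore remain in the system forever. We prove two consequences. With one velocity, the volume fraction freezes as $t\to\infty$ before the flow can homogenize it. With two velocities, a rough volume fraction locks the phases together.

\smallskip
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain. We take $|\Omega|=1$ to shorten the formulas. The one-velocity system is
\begin{subequations}\label{one}
\begin{align}
&\pt(\alpha^\pm\vr^\pm)+\Div(\alpha^\pm\vr^\pm\vu)=0,\label{mass}\\
&\kappa\big(\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)\big)+\nabla p=\Div\bS,\qquad \vu|_{\partial\Omega}=0,\label{mom}\\
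&\alpha^++\alpha^-=1,\qquad p=a^+(\vr^+)^{\gamma^+}=a^-(\vr^-)^{\gamma^-}.\label{closure}
\end{align}
\end{subequations}
Here $\alpha^\pm\in[0,1]$ are the volume fractions, $\vr=\alpha^+\vr^++\alpha^-\vr^-$, $a^\pm>0$ and $\gamma^\pm>1$. The value $\kappa=1$ gives the Navier--Stokes system, and $\kappa=0$ gives the Stokes system of {\sc Bresch}, {\sc Mucha} and {\sc Zatorska} \cite{BMZ}. The stress is $\bS=2\mu D\vu+\lambda\Div\vu\,{\rm I}$, where $\mu,\lambda$ are bounded measurable functions of $(t,x)$ with $\mu\ge\mu_0>0$ and $2\mu+d\lambda\ge0$. In particular they may depend on the volume fractions. Integration by parts gives $\int_\Omega\bS:\nabla\vu\ge\mu_0\|\nabla\vu\|_{L^2}^2$.

As in \cite{BMZ} we work with $R=\alpha^+\vr^+$ and $Q=\alpha^-\vr^-$. Writing $\vr^\pm(p)=(p/a^\pm)^{1/\gamma^\pm}$, the pressure $p=P(R,Q)$ and the internal energy $H(R,Q)$ are given by
\begin{equation}\label{PH}
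\frac{R}{\vr^+(p)}+\frac{Q}{\vr^-(p)}=1,\qquad H=\Big(\frac{\alpha^+}{\gamma^+-1}+\frac{\alpha^-}{\gamma^--1}\Big)p .
\end{equation}
On the vacuum set $p=H=0$, and $\alpha^+$ is any measurable function with values in $[0,1]$.

A \emph{finite-energy solution} is a triple $(R,Q,\vu)$ with
\[
0\le R,Q\in C([0,\infty);L^1(\Omega)),\qquad \vu\in L^2_{loc}([0,\infty);H^1_0(\Omega)),
\]
with $\vr\vu$ locally integrable and $\vm=\kappa\vr\vu\in C_{weak}([0,\infty);L^1(\Omega))$, and with the following properties. Equation \eqref{mom} holds in distributions. After extension by zero to $\R^d$, equations \eqref{mass} hold in distributions and are renormalized by every $C^1$ function that is constant near infinity. The energy $E=\int_\Omega(|\vm|^2/(2\vr)+H)$ is finite at $t=0$, and
\begin{equation}\label{energy}
E(t)+\int_s^t\!\!\int_\Omega\bS:\nabla\vu\le E(s)\qquad\text{for all }t\ge s,
\end{equation}
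for $s=0$ and for almost every $s>0$. We assume that the total mass is positive, and set
\[
\bar p=P\Big(\int_\Omega R_0,\int_\Omega Q_0\Big),\qquad \bar\vr^\pm=\vr^\pm(\bar p),\qquad
\cE(t)=E(t)-H\Big(\int_\Omega R_0,\int_\Omega Q_0\Big),
\]
and $\cE_0=\cE(0)$. Every state $(\bar\vr^+\alpha,\bar\vr^-(1-\alpha),{\bf 0})$ with measurable $\alpha:\Omega\to[0,1]$ is an equilibrium, and the energy does not distinguish between those with the same masses.

In the next two theorems, $C,c>0$ depend only on $\Omega$, $a^\pm$, $\gamma^\pm$, the bounds for the viscosities, and upper bounds for $\bar p$, $1/\bar p$ and $\cE_0$. Our first result is the following.

\begin{thm}\label{T1}
Assume that $\kappa=0$ or that $\min\gamma^\pm>d/2$. For every finite-energy solution of \eqref{one} there is a measurable $\alpha_\infty:\Omega\to[0,1]$ such that the following hold.

\noindent{\rm(a)} For all $t\ge0$,
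\[
\cE(t)^{1/2}+\|p(t)-\bar p\|_{L^1}+\int_t^\infty\|\nabla\vu\|_{L^2}\,ds\le C\cE_0^{1/2}e^{-ct}.
\]
{\rm(b)} As $t\to\infty$, we have the strong convergences
\[
\alpha^+(t)\to\alpha_\infty\ \text{in }L^1,\quad R(t)\to\bar\vr^+\alpha_\infty\ \text{in }L^{\gamma^+},\quad
Q(t)\to\bar\vr^-(1-\alpha_\infty)\ \text{in }L^{\gamma^-}.
\]
Moreover $|\int_\Omega(\alpha^+(t)-\alpha_\infty)\phi|\le C\cE_0^{1/2}e^{-ct}\|\phi\|_{W^{1,\infty}}$ for Lipschitz $\phi$.

\noindent{\rm(c)} For every Lipschitz $\phi:\Omega\to[0,1]$,
\[
\sup_{t\ge0}\|\alpha^+(t)-\phi\|_{L^1}\le\|\alpha^+(0)-\phi\|_{L^1}+C\cE_0^{1/2}\big(1+\|\nabla\phi\|_{L^{6/5}}\big).
\]
If $\phi$ is the indicator of a bounded Lipschitz open set $A$, the same holds with the last term replaced by $C_A\cE_0^{1/2}$.
\end{thm}

Lipschitz functions are dense in $L^1$. Hence (a) and (c) show that every measurable equilibrium with positive pressure is stable uniformly in time.

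Under a stronger condition we can identify the limit and give a rate. Put
\[
v_0=\frac{R_0}{\bar\vr^+}+\frac{Q_0}{\bar\vr^-},\qquad Y_0=\frac{R_0}{\bar\vr^+v_0},\qquad
\omega(N)=\inf_\phi\int_\Omega v_0|Y_0-\phi|,
\]
where $\phi$ runs over the $N$-Lipschitz functions with values in $[0,1]$. Thus $Y_0$ is the volume fraction that a particle would have at the pressure $\bar p$, and $\omega(N)\to0$ as $N\to\infty$.

\begin{thm}\label{T2}
Assume that $\kappa=0$ or that $\min\gamma^\pm\ge9/5$. For every finite-energy solution, $\vu$ has a flow $X_t$, $0\le t\le\infty$, defined $\vr_0\,dx$-almost everywhere, which pushes $R_0,Q_0$ forward to $R(t),Q(t)$. For each $L\ge1$ there is $\Omega_L\subset\Omega$ with $\int_{\Omega\setminus\Omega_L}v_0\le C/L$ such that
\begin{equation}\label{bilip}
e^{-L}|x-y|\le|X_t(x)-X_t(y)|\le e^L|x-y|,\qquad x,y\in\Omega_L,\quad 0\le t\le\infty .
\end{equation}
The limit satisfies $\alpha_\infty\circ X_\infty=Y_0$. Moreover, for $t\ge0$ and $0<|h|\le e^{-3}$,
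\begin{align}
\|\alpha^+(t)-\alpha_\infty\|_{L^1}&\le2\omega(e^{ct})+\frac{C}{1+t},\label{rate}\\
\|\alpha_\infty(\cdot+h)-\alpha_\infty\|_{L^1(\Omega\cap(\Omega-h))}&\le2\omega(|h|^{-1/3})+\frac{C}{|\log|h||}.\label{modulus}
\end{align}
\end{thm}

In particular, if $R_0Q_0=0$, then $\alpha_\infty$ is an indicator function. However violent the initial motion is, separated phases are still separated at $t=\infty$. If $\vr_0$ is bounded and $Y_0$ extends to a function in $BV(\Omega)$, then $\omega(N)=O(1/N)$, and the rate in \eqref{rate} is $1/t$.

\begin{rmk}
The exponent $\gamma_*=\min\gamma^\pm$ is used only through the bound $\vr^{\gamma_*}\le C(1+p)$. If $Q\le KR$, the assumptions may therefore be imposed on $\gamma^+$ alone, with constants that also depend on $K$. This covers air in water when the water is present everywhere. For $\kappa=0$ the proofs also apply on the torus with $\int\vu={\bf 0}$, the setting of \cite{BMZ}, after replacing the operator $\cB$ below by $\nabla\Delta^{-1}$.
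\end{rmk}

We turn to the model with two velocities. Write $R^+=R$, $R^-=Q$, keep the closure \eqref{closure}, and consider on $\T^d=\R^d/\mathbb Z^d$, $d\ge1$,
\begin{subequations}\label{two}
\begin{align}
&\pt R^\pm+\Div(R^\pm\vu^\pm)=0,\\
&\pt(R^\pm\vu^\pm)+\Div(R^\pm\vu^\pm\otimes\vu^\pm)+\alpha^\pm\nabla p=\Div\bS^\pm+R^\pm g^\pm{\bf e}_1 .\label{twomom}
\end{align}
\end{subequations}
Here $\bS^\pm=2\mu^\pm D\vu^\pm+\lambda^\pm\Div\vu^\pm\,{\rm I}$, where $\mu^\pm,\lambda^\pm$ are smooth functions of $(R^+,R^-)\in(0,\infty)^2$ with $\nu^\pm=2\mu^\pm+\lambda^\pm>0$. This includes constant constituent viscosities, for which $\mu^\pm,\lambda^\pm$ are proportional to $\alpha^\pm$. It also includes viscosities proportional to $R^\pm$.

Fix constants $\bar R^\pm>0$, and let $\bar p=P(\bar R^+,\bar R^-)$ and $\bar\vr^\pm=\vr^\pm(\bar p)$. Let $g^\pm\ne0$ be constants with $\bar R^+g^++\bar R^-g^-=0$, which model buoyancy in a periodic box. A uniform mixture that starts from rest then separates:
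\begin{equation}\label{true}
R^\pm=\bar R^\pm,\qquad\vu^\pm=t\,g^\pm{\bf e}_1 .
\end{equation}
We perturb its composition at constant pressure. For $\sigma>0$ and $1/\ep\in\mathbb N$, let
\begin{equation}\label{data}
R^\pm|_{t=0}=\bar R^\pm\pm\bar\vr^\pm\ep^\sigma\cos(2\pi x_1/\ep),\qquad\vu^\pm|_{t=0}={\bf 0}.
\end{equation}
As $\ep\to0$, these data converge to those of \eqref{true} in $C^s$ for every $s<\sigma$.

\begin{thm}\label{T3}
Let $\gamma^\pm>1$ and $T>0$. For small $\ep$, problem \eqref{two}, \eqref{data} has a smooth solution on $[0,T]$, and $R^\pm_\ep\to\bar R^\pm$ uniformly. Uniformly on $[0,T]\times\T^d$, and in $L^2(0,T;W^{1,\infty})$,
\[
\vu_\ep^\pm\to{\bf 0}\quad\text{if }\sigma<\tfrac12,\qquad\qquad
\vu_\ep^\pm\to t\,g^\pm{\bf e}_1\quad\text{if }\sigma>\tfrac12 .
\]
For $\sigma<1/2$ the limit is not a solution of \eqref{two}. It solves the one-velocity system obtained by adding the two momentum equations.
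\end{thm}

The sequential stability theorem of {\sc Lions} \cite{Lions} thus has no analogue for \eqref{two} at the energy level. It fails for all exponents, along smooth solutions whose densities converge uniformly to positive constants. No weak--strong stability estimate can hold either, if the data are compared in a norm weaker than $C^s$ for some $s<1/2$.

\medskip
We now compare these results with earlier work.

\medskip\noindent{\bf Mono-fluid systems.} Finite-energy solutions were constructed in \cite{Lions,FNP}, and recently for $\gamma>9/8$ on $\R^3$ by {\sc Liu} and {\sc Zhang} \cite{LZ}. Their convergence to equilibrium is studied in \cite{FP}. Exponential decay is proved in \cite{FZZ,PSW} under pointwise assumptions on the density. From these papers we borrow the idea of recovering the internal energy with a Bogovskii test function. For one fluid without forces the mass determines the equilibrium, so decay of the energy settles the problem.

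\medskip\noindent{\bf Two fluids with one velocity.} Weak solutions were obtained in \cite{BMZ} for $\kappa=0$. With inertia they were obtained in \cite{VWY} for an additive pressure, and in \cite{NP,Wen} for the closure \eqref{closure}. Convergence for large data is known in one dimension \cite{LSZ}. The closest result to Theorem \ref{T1} is due to {\sc Vasseur} and {\sc Zatorska} \cite{VZ}. For $\gamma^\pm\ge9/5$ they prove stability of measurable equilibria on each fixed finite time interval, and we use their relative internal energy. We remove the restriction on time and prove convergence for data of any size. The key quantity is the total deformation $\int_0^\infty\|\nabla\vu\|_{L^2}\,dt$, which turns out to be finite. We exploit it through a two-point functional in the spirit of \cite{DL,BJ}, and through the flow estimates of {\sc Crippa} and {\sc De Lellis} \cite{CD}.

\medskip\noindent{\bf Two fluids with two velocities.} Large-data existence is known for viscosities proportional to $R^\pm$. It was proved with capillarity in \cite{BDGG}, in one dimension in \cite{BHL}, and without capillarity on $\T^3$ in \cite{CDPZ}. All these proofs use a bound on density gradients. For constant constituent viscosities, global solutions are known near equilibrium \cite{SWYZ}. Theorem \ref{T3} shows that some such gradient information is indispensable for compactness. Its mechanism resembles {\sc Prandtl}'s model of dry friction \cite{Pr}: to slide by one wavelength, the phases must cross an energy barrier of height $\ep^{2\sigma}$, while the force supplies work of order $\ep$.

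\medskip\noindent{\bf What is not proved.} We do not settle the two main existence problems of the subject, namely exponents $\gamma^\pm\le9/8$ for \eqref{one} with $\kappa=1$, and large data for \eqref{two} with constant constituent viscosities. Theorems \ref{T1} and \ref{T2} concern given solutions; Section \ref{S:exist} explains how they combine with the existence result of \cite{Wen}. Theorem \ref{T3} uses a body force. It rules out an energy-level compactness theorem, but not existence by other means.

\medskip
The proofs are arranged in two parts.

\smallskip\noindent{\bf Part I.} Section \ref{S2} collects the properties of the closure and a pressure identity. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorem \ref{T2} in Section \ref{S4}.

\smallskip\noindent{\bf Part II.} Section \ref{S5} proves Theorem \ref{T3}. From Part I it uses only Lemma \ref{L:alg}.

\section{Preliminary observations}\label{S2}

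We write $\{f\}=\int_\Omega f$ and $\|\cdot\|_k=\|\cdot\|_{L^k}$. The notation $A\simeq B$ means $C^{-1}B\le A\le CB$. We introduce
\[
r=\frac{R}{\bar\vr^+},\qquad q=\frac{Q}{\bar\vr^-},\qquad v=r+q,\qquad z=\frac{p}{\bar p},
\]
\[
\cH=H-\bar p\Big(\frac{\gamma^+}{\gamma^+-1}r+\frac{\gamma^-}{\gamma^--1}q\Big)+\bar p .
\]
Conservation of the masses and the definition of $\bar p$ give
\[
\{v\}=1,\qquad\cE=\int_\Omega\Big(\frac{|\vm|^2}{2\vr}+\cH\Big).
\]
The pressure is not a function of $v$. However, $v$ solves the continuity equation and detects the deviation of $p$ from $\bar p$, whatever the composition is.

\begin{lemma}\label{L:alg}
The numbers $v-1$ and $z-1$ have the same sign, and
\begin{gather}
|v-1|\le|z-1|,\qquad|\alpha^+-r|\le|z-1|,\qquad v^{\gamma_*}\le1+z,\label{alg1}\\
\min(|v-1|,1)\simeq\min(|z-1|,1),\qquad\cH\simeq\min(|z-1|,|z-1|^2).\label{alg2}
\end{gather}
\end{lemma}

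\begin{proof}
We have $r=\alpha^+z^{1/\gamma^+}$ and $q=\alpha^-z^{1/\gamma^-}$, also on the vacuum set. Hence $v$ is a convex combination of $z^{1/\gamma^+}$ and $z^{1/\gamma^-}$. This gives all the claims except the last. For the last, write
\[
\cH=\bar p\sum_\pm\alpha^\pm\Phi_\pm(z),\qquad\Phi_\pm(z)=\frac{z-\gamma^\pm z^{1/\gamma^\pm}}{\gamma^\pm-1}+1 .
\]
Each $\Phi_\pm$ is strictly convex, has a nondegenerate minimum equal to $0$ at $z=1$, and grows linearly.
\end{proof}

Since $\cE(t)\le\cE_0$, it follows that
\begin{equation}\label{basic}
\|z(t)-1\|_1\le C\cE(t)^{1/2},\qquad\|\vr(t)\|_{\gamma_*}+\|p(t)\|_1\le C .
\end{equation}

\begin{lemma}\label{L:ren}
Let $B\in C^1([0,\infty)^2)$ be constant outside a bounded set. Then $f=B(r,q)$ satisfies, in $\mathcal D'((0,\infty)\times\R^d)$,
\begin{equation}\label{ren}
\pt f+\Div(f\vu)=g,\qquad g=(B-r\partial_rB-q\partial_qB)\Div\vu .
\end{equation}
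In particular $|g|\le C_B|\Div\vu|$.
\end{lemma}

\begin{proof}
Suppose that $B$ is constant outside $[0,k]^2$. Take a smooth nondecreasing $\beta$ that is the identity on $[0,k+1]$ and is constant near infinity. The bounded function $\beta(r)$ solves
\[
\pt\beta(r)+\vu\cdot\nabla\beta(r)=-r\beta'(r)\Div\vu ,
\]
and likewise for $\beta(q)$. Mollify both equations in space. The commutators tend to zero in $L^1_{loc}$ by \cite[Lemma II.1]{DL}, because the unknowns are bounded and $\vu\in L^2_{loc}H^1$. Apply the chain rule and remove the mollification. Since $B(\beta(r),\beta(q))=B(r,q)$, this yields \eqref{ren}.
\end{proof}

We use Bogovskii's operator $\cB$ on functions of zero mean \cite{GHH}. It satisfies $\Div\cB f=f$ and maps $C_c^\infty$ into $C_c^\infty$. For $1<k<\infty$,
\begin{equation}\label{bog}
\|\cB f\|_{W^{1,k}_0}\le C\|f\|_k,\qquad\|\cB f\|_k\le C\|f\|_{(W^{1,k'}(\Omega))^*}.
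\end{equation}
When $\kappa=1$, we fix $n<\infty$ such that $H^1\subset L^n$ and $1/\gamma_*+2/n<1$. This is possible because $\gamma_*>d/2$; for $d=3$ we take $n=6$.

\begin{lemma}\label{L:id}
Let $b\in C^1([0,\infty))$ be constant near infinity, and let $\psi=\cB(b(v)-\{b(v)\})$. For $0\le s<t$,
\begin{equation}\label{id}
\begin{split}
\int_s^t\!\!\int_\Omega p\,\big(b(v)-\{b(v)\}\big)
=\Big[\int_\Omega\vm\cdot\psi\Big]_s^t
+\int_s^t\!\!\int_\Omega\big((\bS-\kappa\vr\vu\otimes\vu):\nabla\psi-\vm\cdot\pt\psi\big).
\end{split}
\end{equation}
Moreover, if $W^{1,k'}\subset L^{l'}$, then
\begin{equation}\label{psit}
\|\pt\psi\|_k\le C\big(\|b(v)\vu\|_k+\|(b(v)-vb'(v))\Div\vu\|_l\big).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{ren} for $b(v)$ admits test functions that do not vanish on $\partial\Omega$. Together with \eqref{bog}, this gives \eqref{psit}. In particular $\pt\psi\in L^2_{loc}L^n$ when $\kappa=1$.

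Put $f=b(v)-\{b(v)\}$. First mollify $f$ in time. Then cut it off near $\partial\Omega$, mollify it in space, and restore the zero mean with a fixed bump function. The resulting functions are uniformly bounded, and their images under $\cB$, multiplied by a cutoff in time, are admissible in \eqref{mom}.

Remove the spatial approximation first and the temporal one afterwards. The pressure term converges by dominated convergence. The viscous term converges by \eqref{bog}. For $\kappa=1$, the inertial terms converge because $\vr|\vu|^2\in L^1_{loc}L^{j}$ for some $j>1$, and $\vm\in L^2_{loc}L^{n'}$. Finally, $\psi$ is continuous in time with values in $C(\overline\Omega)$. Hence $\int_\Omega\vm\cdot\psi$ is continuous, and the cutoff in time may be replaced by the indicator of $(s,t)$.
\end{proof}

\section{Convergence to equilibrium}\label{S3}

This section proves Theorem \ref{T1}.

\subsection{Decay of the energy}

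\begin{prop}\label{P:obs}
There is a constant $K$ such that, whenever \eqref{energy} holds from the time $s$,
\begin{equation}\label{obs}
\int_s^\infty\cE(t)\,dt\le K\cE(s).
\end{equation}
\end{prop}

\begin{proof}
Choose a nondecreasing $b\in C^1$ with $b(v)=v-1$ for $v\le3$, with $b(v)\le v-1$ everywhere, and with $b$ constant for $v\ge4$. By Lemma \ref{L:alg},
\begin{equation}\label{coer}
(z-1)b(v)\simeq\cH,\qquad b(v)^2\le C\cH .
\end{equation}
We first control the mean of $b(v)$. Since $\{v\}=1$, and $b(v)\ge2$ where $v>3$,
\[
0\le-\{b(v)\}=\int_\Omega\big(v-1-b(v)\big)\le\int_{\{v>3\}}(z-1)\le\frac12\int_\Omega(z-1)b(v).
\]
Also $\int_\Omega(z-1)\ge-1$. Therefore
\[
\int_\Omega p\big(b(v)-\{b(v)\}\big)=\bar p\int_\Omega(z-1)b(v)-\bar p\,\{b(v)\}\int_\Omega(z-1)\ge c\int_\Omega\cH .
\]

We now estimate the right-hand side of \eqref{id}. By \eqref{bog} and \eqref{coer},
\[
\|\nabla\psi\|_2^2\le C\int_\Omega\cH,\qquad\|\nabla\psi\|_k\le C_k\quad(k<\infty).
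\]
The viscous term is thus at most $C\|\nabla\vu\|_2(\int_\Omega\cH)^{1/2}$. The other terms occur only for $\kappa=1$. In that case \eqref{psit}, with $k=n$ and $l=2$, gives $\|\pt\psi\|_n\le C\|\nabla\vu\|_2$. H\"older's inequality, \eqref{basic} and $1/\gamma_*+2/n<1$ then yield
\[
\int_\Omega\vr|\vu|^2(1+|\nabla\psi|)+\int_\Omega\vr|\vu||\pt\psi|\le C\|\nabla\vu\|_2^2,
\]
\[
\Big|\int_\Omega\vm\cdot\psi\Big|\le C\cE^{1/2}\Big(\int_\Omega\vr|\psi|^2\Big)^{1/2}\le C\cE^{1/2}\|\nabla\psi\|_2\le C\cE .
\]
The first of these bounds also controls the kinetic energy. After Young's inequality we obtain
\[
\int_s^t\cE\le C\Big(\cE(s)+\cE(t)+\int_s^t\|\nabla\vu\|_2^2\Big).
\]
By \eqref{energy} the right-hand side is at most $K\cE(s)$. Let $t\to\infty$.
\end{proof}

By \eqref{obs}, the inequality $\cE(t)\le\cE(s)/2$ holds on a subset of $(s+1,s+1+4K)$ of positive measure. We can therefore choose times $t_j$, with $t_0=0$, from which \eqref{energy} holds and such that
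\begin{equation}\label{times}
1\le t_{j+1}-t_j\le1+4K,\qquad\cE(t_j)\le2^{-j}\cE_0 .
\end{equation}
Applying \eqref{energy} from the last $t_j\le t$, we get
\begin{equation}\label{decay}
\cE(t)+\int_t^\infty\|\nabla\vu\|_2^2\le C\cE_0e^{-2ct}.
\end{equation}
Use the Cauchy--Schwarz inequality on each interval $(t+j,t+j+1)$ and sum over $j$. This gives
\begin{equation}\label{def}
\Lambda(t):=\int_t^\infty\|\nabla\vu\|_2\,ds\le C\cE_0^{1/2}e^{-ct}.
\end{equation}
Together with \eqref{basic}, this proves (a).

\subsection{Absence of oscillations at infinity}

The densities need not be square integrable, so we work with a truncation. Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Put $f=\zeta(v)r$. This function is bounded, vanishes outside $\Omega$, and solves \eqref{ren} with $|g|\le C|\Div\vu|$. By \eqref{alg1} and \eqref{basic},
\begin{equation}\label{fa}
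\|f(t)-\alpha^+(t)\|_1+\|f(t)-r(t)\|_1\le C\|z(t)-1\|_1\le C\cE_0^{1/2}e^{-ct}.
\end{equation}
For Lipschitz $\phi$, equation \eqref{ren} gives
\[
\Big|\frac d{dt}\int_\Omega f\phi\Big|\le C\|\phi\|_{W^{1,\infty}}\|\nabla\vu\|_2 .
\]
By \eqref{def}, $f(t)$ has a weak-$*$ limit $\alpha_\infty$ in $L^\infty$. By \eqref{fa}, this limit takes values in $[0,1]$, and the last estimate in (b) holds.

To prove strong convergence, let $K_h$ be a standard even mollifier, and set
\[
J_h(t)=\iint K_h(x-y)f(t,x)f(t,y)\,dx\,dy .
\]
From \eqref{ren} and the symmetry of $K_h$,
\[
J_h'=2\int g\,(K_h*f)+\iint\nabla K_h(x-y)\cdot(\vu(x)-\vu(y))f(x)f(y)\,dx\,dy .
\]
We have $\|\vu(\cdot+y)-\vu\|_1\le|y|\,\|\nabla\vu\|_1$ and $\int|y||\nabla K_h(y)|\,dy\le C$. Hence $|J_h'|\le C\|\nabla\vu\|_2$, uniformly in $h$. For fixed $h$, weak convergence gives $J_h(t)\to\int\alpha_\infty(K_h*\alpha_\infty)$. Therefore
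\[
\Big|J_h(t)-\int\alpha_\infty(K_h*\alpha_\infty)\Big|\le C\Lambda(t).
\]
Letting $h\to0$ at fixed $t$, we find
\[
\big|\,\|f(t)\|_2^2-\|\alpha_\infty\|_2^2\,\big|\le C\Lambda(t).
\]
The norms converge, so $f(t)\to\alpha_\infty$ strongly in $L^2$.

By \eqref{fa}, both $\alpha^+(t)$ and $r(t)$ converge to $\alpha_\infty$ in $L^1$. Since $v\to1$ in $L^1$, also $q(t)\to1-\alpha_\infty$. Finally, $r^{\gamma^+}$ and $q^{\gamma^-}$ are bounded by $z$, which converges in $L^1$. Vitali's theorem gives the remaining convergences in (b).

\subsection{Stability uniformly in time}

Let $\phi$ be Lipschitz with values in $[0,1]$, extended to $\R^d$. The bounded function $F=f-\phi$ solves
\[
\pt F+\Div(F\vu)=g-\Div(\phi\vu).
\]
Renormalize this equation as in Lemma \ref{L:ren}, with smooth approximations of $|F|$. We obtain
\[
\frac d{dt}\int_\Omega|F|\le C\|\nabla\vu\|_2+\int_\Omega|\vu||\nabla\phi| .
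\]
The last integral is at most $C\|\nabla\vu\|_2\|\nabla\phi\|_{6/5}$. Integrating in time and using \eqref{def} and \eqref{fa} gives the first claim in (c).

For the second claim take $\phi=K_h*{\bf 1}_A$. By the trace theorem,
\[
\int|\vu||\nabla\phi|\le\int_{\partial A}K_h*|\vu|\,dS\le C_A\|\nabla\vu\|_2 ,
\]
uniformly in $h$. Let $h\to0$. Theorem \ref{T1} is proved. \qed

\subsection{Concluding remarks}\label{S:exist}

Let $d=3$, $\kappa=1$, $\gamma^\pm\ge9/5$, let $\Omega$ be of class $C^{2+\theta}$, and let the viscosities be constant. {\sc Wen} \cite[Theorem 1.2]{Wen} constructs a global weak solution for all finite-energy data; see also \cite[Section 2.1]{VZ}. Its densities are locally square integrable, so they are renormalized and continuous in $L^1$ by \cite{DL}. It satisfies \eqref{energy} from $s=0$, first for almost every $t$ and then, by lower semicontinuity, for all $t$.

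This is enough to obtain, for every such datum, a solution with all the properties in Theorems \ref{T1} and \ref{T2}. Indeed, Proposition \ref{P:obs} applies with $s=0$ and provides a time $t_1$ as in \eqref{times}. Restart from the state at $t_1$, and repeat. The concatenated solution satisfies \eqref{energy} from every $t_j$, and our proofs use \eqref{energy} from no other time.

\section{The limiting flow}\label{S4}

This section proves Theorem \ref{T2}.

\subsection{Square integrability of the densities}

\begin{lemma}\label{L:L2}
Under the assumptions of Theorem \ref{T2}, we have $\int_t^{t+1}\!\int_\Omega v^2\le C$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We use \eqref{id} on $(t,t+1)$.

For $\kappa=0$, let $b_k$ be smooth nonnegative truncations, constant near infinity, that increase to the identity. Then $\{b_k(v)\}\le1$ and $b_k(v)^2\le(1+z)b_k(v)$. Hence
\[
\int_t^{t+1}\|b_k(v)\|_2^2\le C+C\int_t^{t+1}\|\nabla\vu\|_2\|b_k(v)\|_2 .
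\]
Absorb the last term and let $k\to\infty$.

For $\kappa=1$, let $b_k\ge0$ increase to $(1+v)^{1/5}$, with $|vb_k'|\le(1+v)^{1/5}$. Since $v$ is bounded in $L^\infty L^{9/5}$, we have
\[
\|b_k(v)\|_9+\|\nabla\psi\|_9+\|\psi\|_\infty\le C .
\]
Estimate \eqref{psit}, with exponents $18/5$ and $18/11$, gives $\|\pt\psi\|_{18/5}\le C\|\nabla\vu\|_2$. Now
\[
\tfrac59+\tfrac13+\tfrac19=1,\qquad\tfrac59+\tfrac16+\tfrac5{18}=1 .
\]
So both inertial integrands in \eqref{id} have spatial integral at most $C\|\nabla\vu\|_2^2$. The other terms on the right of \eqref{id} are bounded by the energy estimate. Letting $k\to\infty$, we get $\int_t^{t+1}\!\int_\Omega p(1+v)^{1/5}\le C$. It remains to note that $v^2\le C(1+z)(1+v)^{1/5}$.
\end{proof}

\subsection{Construction of the flow}

Fix the precise representative of $\vu(t,\cdot)$. Let $G$ be a suitable multiple of the maximal function of $|\nabla\vu|$, with $G=+\infty$ outside the Lebesgue points of $\vu$. Then, as in \cite{CD},
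\begin{equation}\label{lusin}
|\vu(t,x)-\vu(t,y)|\le|x-y|\big(G(t,x)+G(t,y)\big),\qquad\|G\|_2\le C\|\nabla\vu\|_2 .
\end{equation}
Lemma \ref{L:L2} and \eqref{decay}, used on unit intervals, give
\begin{equation}\label{tail}
\int_t^\infty\!\!\int_\Omega v\,(G+|\vu|)\le Ce^{-ct}.
\end{equation}

We use the superposition principle \cite[Theorem 3.4]{AC}. It represents a nonnegative, weakly continuous solution of the continuity equation with integrable flux as the family of time marginals of a measure on absolutely continuous integral curves. By \eqref{tail} and Theorem \ref{T1}, it applies to $r$ and to $q$ on $[0,\infty]$, after the change of time $t=\tan\tau$. Let $\eta^+$ and $\eta^-$ be the two measures. The marginals of $\eta=\eta^++\eta^-$ are $v(t)\,dx$, where $v(\infty)=1$.

For a curve $\xi$ put $I(\xi)=\int_0^\infty G(t,\xi(t))\,dt$. By \eqref{tail}, $\int I\,d\eta\le C$. For two integral curves with finite $I$, inequality \eqref{lusin} and Gronwall's lemma, applied forward and backward in time, give
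\begin{equation}\label{curves}
e^{-I(\xi)-I(\xi')}|\xi(0)-\xi'(0)|\le|\xi(t)-\xi'(t)|\le e^{I(\xi)+I(\xi')}|\xi(0)-\xi'(0)|
\end{equation}
for all $t\le\infty$. Thus $\eta$-almost every curve is determined by its starting point. This defines $X_t$. Since $\eta^\pm\le\eta$, the same map pushes $r_0$ to $r(t)$ and $q_0$ to $q(t)$.

Let $\Omega_L$ be the set of starting points of curves with $I\le L/2$. Chebyshev's inequality and \eqref{curves} give the stated properties of $\Omega_L$. In particular $X_\infty$ is injective on a set of full $v_0\,dx$-measure. It pushes $v_0$ to $1$ and $Y_0v_0$ to $\alpha_\infty$, so $\alpha_\infty\circ X_\infty=Y_0$.

\subsection{Rate of convergence}

Let $\phi$ be $N$-Lipschitz with values in $[0,1]$, and let $N,L\ge1$. By \eqref{bilip}, the function $\phi\circ X_\infty^{-1}$ is $Ne^L$-Lipschitz on $X_\infty(\Omega_L)$. Extend it to a function $\Psi:\R^d\to[0,1]$ with the same constant.

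The measure $(r(t)-\Psi v(t))\,dx$ is the push-forward of $(Y_0-\Psi\circ X_t)v_0\,dx$ by $X_t$. Consequently
\[
\|r(t)-\Psi v(t)\|_1\le\int_\Omega v_0|Y_0-\phi|+\int_{\Omega\setminus\Omega_L}v_0+Ne^L\int_\Omega v_0|X_t-X_\infty| .
\]
The last integral is at most $Ce^{-ct}$, by \eqref{tail}. For $t=\infty$ we obtain
\begin{equation}\label{approx}
\|\alpha_\infty-\Psi\|_1\le\int_\Omega v_0|Y_0-\phi|+\frac CL .
\end{equation}
Combine these two estimates with \eqref{alg1} and (a), and minimize over $\phi$. This gives
\[
\|\alpha^+(t)-\alpha_\infty\|_1\le2\omega(N)+\frac CL+CNe^{L-ct}.
\]
For $t\ge3/c$, choose $L=ct/3$ and $N=e^L$. This proves \eqref{rate}, with $c/3$ in place of $c$; for smaller $t$ it is trivial. To get \eqref{modulus}, use \eqref{approx} with $N=e^L=|h|^{-1/3}$, and note that $|\Psi(\cdot+h)-\Psi|\le|h|^{1/3}$. Theorem \ref{T2} is proved. \qed

\section{Locking of two velocities}\label{S5}

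We now prove Theorem \ref{T3}. Put $\delta=\ep^\sigma$ and $y=x_1/\ep$. We look for a solution of the form
\[
R^\pm=R^\pm(t,y),\qquad\vu^\pm=\ep\,U^\pm(t,y)\,{\bf e}_1,
\]
which is $1$-periodic in $y$. The transversal components of \eqref{twomom} then hold automatically. Integrals and norms in this section are taken over $y\in\T$.

Let $h^\pm(p)=\frac{\gamma^\pm}{\gamma^\pm-1}\frac{p}{\vr^\pm(p)}$, so that $(h^\pm)'=1/\vr^\pm$. We have $H=R^+h^++R^-h^--p$. Differentiating and using \eqref{PH} gives $\partial H/\partial R^\pm=h^\pm(p)$. System \eqref{two} becomes
\begin{subequations}\label{cell}
\begin{align}
&\pt R^\pm+\partial_y(R^\pm U^\pm)=0,\label{cell1}\\
&\ep^2(\pt U^\pm+U^\pm\partial_yU^\pm)+\partial_yh^\pm(p)=\frac1{R^\pm}\partial_y(\nu^\pm\partial_yU^\pm)+\ep g^\pm .\label{cell2}
\end{align}
\end{subequations}
Since $\int R^\pm=\bar R^\pm$, the mean velocities $V^\pm=\int R^\pm U^\pm/\bar R^\pm$ satisfy
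\begin{equation}\label{mean}
\ep\,\frac{dV^\pm}{dt}=g^\pm-\frac1{\ep\bar R^\pm}\int\alpha^\pm\partial_yp .
\end{equation}

The proof has three steps.
\begin{enumerate}
\item[Step 1.] Existence on $[0,T]$, with oscillations of size $\delta$.
\item[Step 2.] Free sliding when $\delta^2\ll\ep$.
\item[Step 3.] An energy barrier when $\delta^2\gg\ep$.
\end{enumerate}

\subsection{Proof of Theorem \ref{T3} -- Step 1}

For fixed $\ep$, system \eqref{cell} couples two transport equations with two uniformly parabolic equations. By the local theory for such systems \cite{VH}, it has a smooth solution. This solution can be continued as long as its $H^3$ norm is bounded and the densities stay in a compact subset of $(0,\infty)$. Set
\[
A=\sum_\pm\|\partial_y^3R^\pm\|_2^2,\qquad B=\sum_\pm\|\partial_y^3U^\pm\|_2^2,\qquad
N=\sum_\pm\|\partial_y^4U^\pm\|_2^2,
\]
and $Z=A+\ep^2B$. Poincar\'e's inequality gives
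\[
\|R^\pm-\bar R^\pm\|_{H^3}\le CA^{1/2},\qquad\|\partial_yU^\pm\|_{H^2}\le CB^{1/2}\le CN^{1/2}.
\]

Suppose that $Z\le\theta_0$, where $\theta_0$ is a small constant independent of $\ep$. Then the densities stay close to $\bar R^\pm$. Apply $\partial_y^3$ to \eqref{cell1} and multiply by $\partial_y^3R^\pm$. The only term containing the undifferentiated velocity is integrated by parts, and we obtain
\[
A'\le CA^{1/2}N^{1/2}.
\]

In \eqref{cell2}, write the viscous term as $\bar c^\pm\partial_y^2U^\pm+F^\pm$, where $\bar c^\pm>0$ is the value of $\nu^\pm/R^\pm$ at the constant state. Since $H^2$ is an algebra, $\|F^\pm\|_{H^2}\le CA^{1/2}N^{1/2}$. Apply $\partial_y^3$ and multiply by $\partial_y^3U^\pm$. The constant force disappears, and the convective term contributes at most $C\ep^2B^{3/2}$. Thus
\[
\frac{\ep^2}2B'+cN\le CA^{1/2}N^{1/2}+C\big(A^{1/2}+\ep^2B^{1/2}\big)N .
\]
The last term is absorbed if $\theta_0$ is small. Adding the two estimates gives $Z'+cN\le CZ$. Since $Z(0)\le C\delta^2$, Gronwall's lemma yields
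\begin{equation}\label{Z}
\sup_{t}Z(t)+\int_0^TN\,dt\le C_T\delta^2 .
\end{equation}
For small $\ep$ the right-hand side is less than $\theta_0$, which justifies the assumption on $Z$ by continuity. The means $V^\pm$ stay finite by \eqref{mean}. Hence the solution exists on $[0,T]$.

Being a weighted mean of $U^\pm$, the number $V^\pm$ satisfies
\begin{equation}\label{osc}
\|U^\pm-V^\pm\|_\infty\le\|\partial_yU^\pm\|_1 .
\end{equation}
In the original variables, \eqref{Z} and \eqref{osc} give
\begin{equation}\label{conv}
\|R_\ep^\pm-\bar R^\pm\|_{L^\infty_{t,x}}+\|\vu_\ep^\pm-\ep V^\pm{\bf e}_1\|_{L^\infty_{t,x}}
+\|\nabla\vu_\ep^\pm\|_{L^2_tL^\infty_x}\le C_T\delta .
\end{equation}
It remains to find the limit of $\ep V^\pm$.

\subsection{Proof of Theorem \ref{T3} -- Step 2}

Let $\sigma>1/2$, and let $\bar\alpha^\pm=\bar R^\pm/\bar\vr^\pm$. By \eqref{Z},
\[
\Big|\int\alpha^\pm\partial_yp\Big|=\Big|\int(\alpha^\pm-\bar\alpha^\pm)\partial_yp\Big|\le CA\le C_T\delta^2 .
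\]
Then \eqref{mean} gives $|\ep V^\pm(t)-tg^\pm|\le C_T\delta^2/\ep\to0$. Together with \eqref{conv}, this proves the assertion for $\sigma>1/2$.

\subsection{Proof of Theorem \ref{T3} -- Step 3}

Let $\sigma<1/2$. Introduce the mean displacements, their difference, and its running maximum:
\[
\xi^\pm(t)=\int_0^tV^\pm\,ds,\qquad\ell=\xi^+-\xi^-,\qquad\ell^*(t)=\max_{[0,t]}|\ell| .
\]
We use $v$ and $\cH$ from Section \ref{S2}. The data \eqref{data} satisfy $v=1$, so $\cH=0$ at $t=0$. Multiply \eqref{cell2} by $R^\pm U^\pm$, sum over the phases and integrate. Using $\partial H/\partial R^\pm=h^\pm$ and $\bar R^-g^-=-\bar R^+g^+$, we get
\begin{equation}\label{work}
\int\Big(\frac{\ep^2}2\sum_\pm R^\pm|U^\pm|^2+\cH\Big)(t)
+\sum_\pm\int_0^t\!\!\int\nu^\pm|\partial_yU^\pm|^2=\ep\,\bar R^+g^+\ell(t).
\end{equation}
All the available energy thus comes from the slip $\ell$.

We next show that each phase carries its density profile almost rigidly. Consider its first Fourier coefficient in the frame that moves with it:
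\[
c^\pm(t)=\frac1{\bar\vr^\pm}\int R^\pm(t,y)\,e^{2\pi i(y-\xi^\pm(t))}\,dy,\qquad c^\pm(0)=\pm\frac\delta2 .
\]
By \eqref{cell1},
\[
\frac{dc^\pm}{dt}=\frac{2\pi i}{\bar\vr^\pm}\int R^\pm(U^\pm-V^\pm)\,e^{2\pi i(y-\xi^\pm)}\,dy .
\]
Hence \eqref{osc} and \eqref{work} give
\begin{equation}\label{rigid}
\Big|c^\pm(t)\mp\frac\delta2\Big|\le C\int_0^t\|\partial_yU^\pm\|_2\,ds\le C_T\big(\ep\,\ell^*(t)\big)^{1/2}.
\end{equation}

On the other hand, the two profiles must nearly cancel in $v$, since otherwise the pressure would oscillate. By Lemma \ref{L:alg} and \eqref{work},
\[
\big|c^+e^{2\pi i\xi^+}+c^-e^{2\pi i\xi^-}\big|=\Big|\int(v-1)e^{2\pi iy}\,dy\Big|
\le C\Big(\int\cH\Big)^{1/2}\le C\big(\ep\,\ell^*(t)\big)^{1/2}.
\]
Combining this with \eqref{rigid}, we arrive at
\[
\delta\,|\sin\pi\ell(t)|=\frac\delta2\big|e^{2\pi i\xi^+}-e^{2\pi i\xi^-}\big|\le C_T\big(\ep\,\ell^*(t)\big)^{1/2}.
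\]
As long as $\ell^*\le1/2$, we have $|\sin\pi\ell|\ge2|\ell|$, and therefore
\begin{equation}\label{lock}
\ell^*(t)\le C_T\frac{\ep}{\delta^2}=C_T\,\ep^{1-2\sigma}.
\end{equation}
For small $\ep$ this is less than $1/4$. Since $\ell^*$ is continuous and $\ell^*(0)=0$, estimate \eqref{lock} holds on all of $[0,T]$.

Insert \eqref{lock} into \eqref{work}. By Jensen's inequality,
\[
|\ep V^\pm|^2\le C\ep^2\int R^\pm|U^\pm|^2\le C_T\frac{\ep^2}{\delta^2}\to0 .
\]
Together with \eqref{conv}, this shows that $\vu^\pm_\ep\to{\bf 0}$ in the stated topologies.

The limit $(\bar R^\pm,{\bf 0})$ does not satisfy \eqref{twomom}, because $\bar R^\pm g^\pm\ne0$. It does satisfy the sum of the two momentum equations, because the total force vanishes. The missing force comes from the nonconservative product. Indeed, passing to the limit in \eqref{twomom} gives
\[
\alpha^\pm_\ep\nabla p_\ep\to\bar R^\pm g^\pm{\bf e}_1\qquad\text{in distributions},
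\]
although $\alpha^\pm_\ep$ and $p_\ep$ converge uniformly to constants. Theorem \ref{T3} is proved. \qed

\end{document}
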